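\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cm}{\mathfrak{c}}
\newcommand{\ub}{\bar u_\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weaklyto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Tamed Euler schemes for locally monotone equations]{Convergence of tamed Euler schemes for locally monotone stochastic evolution equations}
\author{Claude}
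\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that fully explicit tamed Euler--Galerkin schemes converge in $L^2(\Omega;C([0,T];H))$ for coercive, locally monotone stochastic evolution equations with square integrable initial data. The drift may be quasilinear, and the noise may be super-linear and depend on the gradient. No interpolation inequality, polynomial growth bound or compact embedding is assumed. The time step is restricted only by the condition used for operators of linear growth, and examples show that this condition is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns explicit space-time approximations of the equation
\begin{equation}\label{eq:see}
du(t)=Au(t)\,dt+Bu(t)\,dW(t),\quad t\in[0,T],\qquad u(0)=u_0,
\end{equation}
in a Gelfand triple $V\hookrightarrow H\hookrightarrow V^*$, when $A$ and $B$ may both grow faster than linearly and $A$ need not have a linear principal part.

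For monotone equations, Gy\"ongy and Millet~\cite{GM} proved convergence of implicit schemes, and of the explicit scheme when $A$ has linear growth. Beyond linear growth the moments of explicit approximations can diverge, see Hutzenthaler, Jentzen and Kloeden~\cite{HJKdiv}. In finite dimensions this is cured by taming, as shown by the same authors~\cite{HJK} and by Sabanis~\cite{S1,S2}.

The closest earlier work is that of Gy\"ongy, Sabanis and \v{S}i\v{s}ka~\cite{GSS}. They consider a monotone drift $A=A_1+A_2$, where $A_1$ is coercive and of linear growth on a space $V_1$, and $A_2$ has growth of order $p-1$ on a space $V_2$. The noise has linear growth in $H$. Under the subcritical interpolation inequality
\begin{equation}\label{eq:interp}
\|v\|_{V_2}\le c\,\|v\|_{V_1}^{\lambda}|v|^{1-\lambda},\qquad \lambda<2/p,
\end{equation}
and with at least four moments of $u_0$, they prove that a tamed explicit scheme converges weakly in space-time and strongly at time $T$. For the drift $\Delta u-|u|^{p-2}u$ in dimension $d$, condition~\eqref{eq:interp} means $p<2+4/d$. This excludes the cubic nonlinearity for every $d\ge2$.

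Later work has produced rates of convergence for tamed and stopped schemes; see Jentzen and Pu\v{s}nik~\cite{JP}, Huang and Shen~\cite{HS}, Cai and Liu~\cite{CL} and, for super-linear noise, Liu~\cite{Liu} and Klioba~\cite{Kl}. These results concern semilinear equations, and the schemes use the semigroup or the resolvent of the linear part. Equations of $p$-Laplace type have been treated by implicit methods, for instance in~\cite{DHW,DGL}. We know of no earlier convergence theorem for a fully explicit scheme that covers the classical monotone setting of Krylov and Rozovskii~\cite{KR}.

Theorem~\ref{thm:main} covers that setting for time-independent coefficients. It also covers the locally monotone equations of Liu and R\"ockner~\cite{LR} and the fully locally monotone ones of R\"ockner, Shang and Zhang~\cite{RSZ}. The convergence is strong and uniform in time, and two moments of $u_0$ suffice. For the unchanged scheme of~\cite{GSS}, it follows that every $\lambda\in[0,1]$ is admissible in~\eqref{eq:interp}, and that~\eqref{eq:interp} can be dropped altogether if $A_2$ is coercive. The proof also constructs the solution. It uses neither the compact embedding required in~\cite{RSZ}, nor a symmetry condition of the kind that replaces polynomial growth in the semilinear theory of Marinelli and Scarpa~\cite{MS}. No rate of convergence is claimed.

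The main difficulty is that weak limits of the drift lie only in $L^1(0,T;V^*)$. It\^o's formula for the squared norm, on which the usual monotonicity argument rests, is therefore unavailable. We test the scheme only against constant vectors, as in B\'enilan's notion of integral solution~\cite{Be}. We then regularise the limit by conditional averages over the future, a device familiar from Kurtz~\cite{Ku}, and insert this average as the test vector. We also borrow the exponential weights used in~\cite{LR} and the subsequence splitting argument of Kadec and Pe\l czy\'nski~\cite{KP}.

Section~\ref{sec:main} contains the assumptions, the schemes and the results. Section~\ref{sec:apriori} gives the a priori estimates. In Section~\ref{sec:conv} we pass to the limit, identify it and prove the main theorem. Applications and counterexamples are in Section~\ref{sec:ex}.

\section{Main results}\label{sec:main}

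Fix $T>0$. Let $(\Omega,\F,(\F_t)_{t\ge0},\P)$ satisfy the usual conditions and carry a cylindrical $(\F_t)$-Wiener process $W$ on a separable Hilbert space $U$. Let $(V,\|\cdot\|)$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $(H,(\cdot,\cdot),|\cdot|)$. We write $\|\cdot\|_*$ for the norm of $V^*$ and $\langle\cdot,\cdot\rangle$ for the duality. The Hilbert--Schmidt space $L_2=L_2(U,H)$ has norm $\|\cdot\|_2$ and inner product $(\cdot,\cdot)_2$.

The operators $A:V\times\Omega\to V^*$ and $B:V\times\Omega\to L_2$ are such that $Av$ and $Bv$ are $\F_0$-measurable for each $v$. All conditions on operators are required to hold uniformly in $\omega$. For a constant $K>0$ define the \emph{dissipation}
\[
D(v):=K(1+|v|^2)-2\langle Av,v\rangle-\|Bv\|_2^2 .
\]

\begin{assumption}\label{ass:op}
There are constants $K$ and $C_{R,\epsilon}$, for $R,\epsilon>0$, such that the following hold for all $v,w,z\in V$.

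\emph{Coercivity:} $D(v)\ge0$, and $\|v\|\le\epsilon D(v)+C_{R,\epsilon}$ if $|v|\le R$.

\emph{Growth:} $\|Bv\|_2^2\le K(1+|v|^2+D(v))$, and
\begin{equation}\label{eq:growth}
\|Av\|_*\le\epsilon D(v)+C_{R,\epsilon}\quad\text{if }|v|\le R.
\end{equation}

\emph{Local monotonicity:}
\begin{equation}\label{eq:mon}
2\langle Av-Az,v-z\rangle+\|Bv-Bz\|_2^2\le(\rho(v)+\rho(z))|v-z|^2,
\end{equation}
where $\rho(v)=\Psi(|v|)(1+N(v))$. Here $\Psi\ge1$ is continuous and nondecreasing, $N:V\to[0,\infty)$ is continuous and convex, and $N(v)\le\Psi(|v|)(1+D(v))$.

\emph{Hemicontinuity:} $s\mapsto\langle A(v+sw),z\rangle$ is continuous on $\R$.
\end{assumption}

In the monotone case, that is for constant $\rho$, condition~\eqref{eq:growth} only asks that $A$ be bounded on bounded sets; see Lemma~\ref{lem:op}.

\begin{definition}[Solution]\label{def:sol}
Let $u_0$ be $H$-valued and $\F_0$-measurable. A solution of~\eqref{eq:see} is a continuous adapted $H$-valued process $u$ such that $u\in V$ $dt\times\P$-a.e., $\int_0^TD(u)\,dt<\infty$ a.s., the integral form of~\eqref{eq:see} holds in $V^*$, and
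\begin{equation}\label{eq:energy}
|u(t)|^2-|u_0|^2-\int_0^t\big[2\langle Au,u\rangle+\|Bu\|_2^2\big]ds\quad\text{is a local martingale.}
\end{equation}
\end{definition}

In the settings of~\cite{GSS,KR,LR,RSZ}, the energy balance~\eqref{eq:energy} is automatic by It\^o's formula for the squared norm~\cite{GS,KR}. The solutions considered there are thus solutions in the present sense.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Under Assumption~\ref{ass:op}, equation~\eqref{eq:see} has at most one solution.
\end{theorem}

Let $(V^m)_{m\in\N}$ be increasing finite dimensional subspaces of $V$ with dense union. Define $\Pi_m:V^*\to V^m$ by $(\Pi_mf,v)=\langle f,v\rangle$ for $v\in V^m$, and put
\[
\cm(m):=\max\{\|v\|^2:\ v\in V^m,\ |v|=1\}.
\]
This is the least constant for which $|\Pi_mf|^2\le\cm(m)\|f\|_*^2$, so it is no larger than the constant of the same name in~\cite{GSS}. Let $Q_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $U$, with $Q_k=I$ if $k\ge\dim U$.

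Take $m_\ell,n_\ell,k_\ell\to\infty$. We abbreviate these to $m,n,k$ and write $\Pi=\Pi_m$, $\tau=T/n$, $t_i=i\tau$, and $\kappa(t)=t_i$ for $t\in[t_i,t_{i+1})$. The coupling condition is
\begin{equation}\label{eq:cfl}
\cm(m_\ell)/n_\ell\to0\quad\text{as }\ell\to\infty .
\end{equation}
Given an $\F_0$-measurable $u_\ell(0)\in V^m$, the scheme is
\begin{equation}\label{eq:scheme}
u_\ell(t)=u_\ell(0)+\int_0^t\Pi A_\ell\ub\,ds+\int_0^t\Pi(B_\ell\ub)Q_k\,dW,\qquad \ub(t):=u_\ell(\kappa(t)).
\end{equation}
Our basic choice of tamed operators is
\begin{equation}\label{eq:taming}
A_\ell v=\theta_\ell(v)Av,\qquad B_\ell v=\theta_\ell(v)^{1/2}Bv,\qquad \theta_\ell(v)=\frac1{1+n^{-1/2}|\Pi Av|}.
\end{equation}
The factor has the form used in~\cite{GSS}, but here it acts as a time change of the whole equation. Only the following properties of the taming will matter.

\begin{assumption}\label{ass:tame}
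The maps $A_\ell:V^m\times\Omega\to V^*$ and $B_\ell:V^m\times\Omega\to L_2$ are $\mathcal B(V^m)\otimes\F_0$-measurable. There are constants $K_1\ge K$, $K_2$ and $C_{R,\epsilon}$, independent of $\ell$, such that with
\[
D_\ell(v):=K_1(1+|v|^2)-2\langle A_\ell v,v\rangle-\|B_\ell v\|_2^2-\tau|\Pi A_\ell v|^2,\qquad v\in V^m,
\]
the following hold.

\emph{Stability:} for all large $\ell$ we have $D_\ell\ge0$,
\[
\|B_\ell v\|_2^2+\tau|\Pi A_\ell v|^2\le K_2(1+|v|^2+D_\ell(v)),
\]
and $\|A_\ell v\|_*\le\epsilon D_\ell(v)+C_{R,\epsilon}$ if $|v|\le R$.

\emph{Asymptotic coercivity:} for each $R$,
\[
\inf\{D_\ell(v):|v|\le R,\ \|v\|>L\}\to\infty\quad\text{as }\min(L,\ell)\to\infty.
\]

\emph{Consistency:} for each $L$,
\[
\sup\{\|A_\ell v-Av\|_*+\|B_\ell v-Bv\|_2:\|v\|\le L\}\to0\quad\text{as }\ell\to\infty.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:op} and~\eqref{eq:cfl} hold, and let $u_\ell(0)\to u_0$ in $L^2(\Omega;H)$. Let $u_\ell$ be given by~\eqref{eq:scheme} with the taming~\eqref{eq:taming}, or with any taming satisfying Assumption~\ref{ass:tame}. Then~\eqref{eq:see} has a unique solution $u$. It satisfies $\E\int_0^TD(u)\,dt<\infty$, and
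\[
\lim_{\ell\to\infty}\E\sup_{t\in[0,T]}\big(|u_\ell(t)-u(t)|^2+|\ub(t)-u(t)|^2\big)=0 .
\]
\end{theorem}

To state the consequence for~\cite{GSS}, let $V=V_1\cap V_2$ with $\|\cdot\|=\|\cdot\|_{V_1}+\|\cdot\|_{V_2}$. Let $A=A_1+A_2$, with $A_i:V_i\times\Omega\to V_i^*$, be hemicontinuous. Suppose that for some $\mu>0$, $p\ge2$ and all $v,z\in V$,
\begin{equation}\label{eq:gss}
\begin{gathered}
2\langle Av-Az,v-z\rangle+\|Bv-Bz\|_2^2\le K|v-z|^2,\qquad\|Bv\|_2^2\le K(1+|v|^2),\\
2\langle A_1v,v\rangle\le-\mu\|v\|_{V_1}^2+K(1+|v|^2),\qquad 2\langle A_2v,v\rangle\le K(1+|v|^2),\\
\|A_1v\|_{V_1^*}^2\le K(1+\|v\|_{V_1}^2),\qquad\|A_2v\|_{V_2^*}^{p/(p-1)}\le K(1+\|v\|_{V_2}^p).
\end{gathered}
\end{equation}
These conditions follow from~\cite[Assumption 1]{GSS}. The scheme of that paper is~\eqref{eq:scheme} with
\begin{equation}\label{eq:gsstaming}
A_\ell v=A_1v+\frac{A_2v}{1+n^{-1/2}|\Pi A_2v|},\qquad B_\ell=B.
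\end{equation}

\begin{corollary}\label{cor:gss}
In the setting~\eqref{eq:gss}, suppose that one of the following holds on $V$:
\begin{enumerate}[(a)]
\item $\|v\|_{V_2}\le c\|v\|_{V_1}$;
\item $2\langle A_2v,v\rangle\le-\mu\|v\|_{V_2}^p+K(1+|v|^2)$.
\end{enumerate}
If~\eqref{eq:cfl} holds and $u_\ell(0)\to u_0$ in $L^2(\Omega;H)$, then the conclusions of Theorem~\ref{thm:main} hold for the taming~\eqref{eq:gsstaming}. Moreover $\ub\weaklyto u$ in $L^2((0,T)\times\Omega;V_1)$.
\end{corollary}

The inequality in~\eqref{eq:interp}, with any $\lambda\in[0,1]$, implies (a). The next theorem shows that~\eqref{eq:cfl} cannot be relaxed in general, not even to smallness of $\cm(m)/n$ with a threshold depending on $A$. It also shows that the alternative (a) or (b) cannot simply be deleted.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $T=1$ and $B=0$. In (i) and (ii) let $H=L^2(0,\pi)$, let $V=H_0^1(0,\pi)$ with $\|v\|=|v'|$, and let $V^m$ be spanned by the first $m$ sine functions, so that $\cm(m)=m^2$.
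\begin{enumerate}[(i)]
\item If~\eqref{eq:cfl} fails, there are $\mu>0$ and $u_0\in H$ such that, for $A=\mu\Delta$, $u_\ell(0)=\Pi u_0$ and the taming~\eqref{eq:taming}, $u_\ell(1)\not\to u(1)$.
\item Let $Av=(1+\|v\|^{-1/2})\Delta v$, with $A0=0$. This operator is continuous, monotone, coercive and of linear growth. If $\cm(m_\ell)/n_\ell\to g\in(0,1/10)$, there are initial data $u_\ell(0)\to u_0$ for which $u_\ell(1)\not\to u(1)$, both with the taming~\eqref{eq:taming} and with $A_\ell=A$.
\item There is an equation satisfying~\eqref{eq:gss} for which the scheme with~\eqref{eq:gsstaming} does not converge at time $1$ to a solution, whatever the Galerkin spaces and time steps.
\end{enumerate}
\end{theorem}

\section{A priori estimates}\label{sec:apriori}

Constants $c$ and $C_R$ are independent of $\ell$ and may change from line to line.

\begin{lemma}\label{lem:op}
(i) Under Assumption~\ref{ass:op}, the maps $A,B,D,\rho$ are bounded on bounded subsets of $V$. Moreover $B$ is continuous, and $A$ is continuous into $V^*$ with its weak topology.

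(ii) If $\rho$ is constant and $A$ is bounded on bounded sets, then~\eqref{eq:growth} follows from the rest of Assumption~\ref{ass:op}.
\end{lemma}

\begin{proof}
(i) For $\|v\|\le L$ we have $D(v)\le C_L+2L\|Av\|_*$. Taking $\epsilon=1/(4L)$ in~\eqref{eq:growth} bounds $Av$, and hence $D(v)$, $Bv$ and $\rho(v)$. Continuity of $B$ now follows from~\eqref{eq:mon}. If $v_j\to v$ and $Av_j\weaklyto f$, then $2\langle f-Az,v-z\rangle\le(\rho(v)+\rho(z))|v-z|^2$ for all $z$. Put $z=v-sw$, divide by $s$ and let $s\downarrow0$. This gives $f=Av$.

(ii) For $|v|\le R$ and $\|z\|\le L$, monotonicity and the bound on $B$ give
\[
-2\langle Av,z\rangle\le-2\langle Av,v\rangle+2\langle Az,v-z\rangle+2\rho|v-z|^2\le(1+K)D(v)+C_{R,L}(1+\|v\|).
\]
By coercivity, $2L\|Av\|_*\le(2+K)D(v)+C_{R,L}$, and $L$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:tame}
Let~\eqref{eq:cfl} hold. Under Assumption~\ref{ass:op}, the taming~\eqref{eq:taming} satisfies Assumption~\ref{ass:tame}. Under the hypotheses of Corollary~\ref{cor:gss}, Assumption~\ref{ass:op} holds and~\eqref{eq:gsstaming} satisfies Assumption~\ref{ass:tame}, with $D_\ell(v)\ge\frac\mu2\|v\|_{V_1}^2$ for large $\ell$.
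\end{lemma}

\begin{proof}
Put $s_\ell=(\cm(m)/n)^{1/2}$, so that $s_\ell\to0$. For~\eqref{eq:taming} we have $\tau|\Pi A_\ell v|^2\le T$. With $K_1=K+T$ this gives $D_\ell\ge\theta_\ell D$, and Stability follows from the Growth condition. Consistency follows from $1-\theta_\ell(v)\le s_\ell\|Av\|_*$ and Lemma~\ref{lem:op}. For $|v|\le R$,
\begin{equation}\label{eq:thetaD}
\theta_\ell(v)D(v)\ge\frac{D(v)}{1+s_\ell(D(v)+C_R)} .
\end{equation}
On this set $D(v)\to\infty$ uniformly as $\|v\|\to\infty$, so Asymptotic coercivity holds.

In the setting~\eqref{eq:gss}, define $D$ with $3K$ in place of $K$. Then $D=D'+D''$, where
\[
D''(v):=K(1+|v|^2)-2\langle A_2v,v\rangle\ge0,\qquad D'(v)\ge\mu\|v\|_{V_1}^2 .
\]
Either (a) or (b) gives Coercivity, and Lemma~\ref{lem:op}(ii) gives~\eqref{eq:growth}. Now let $\theta_\ell$ denote the factor multiplying $A_2$ in~\eqref{eq:gsstaming}. For large $\ell$,
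\[
\tau|\Pi A_\ell v|^2\le2Ts_\ell^2K(1+\|v\|_{V_1}^2)+2T\le\tfrac12D'(v)+1+2T .
\]
With $K_1=3K+1+2T$ we obtain $D_\ell\ge\frac12D'+\theta_\ell D''\ge\frac12\theta_\ell D$. Stability follows because $A_\ell=\theta_\ell A+(1-\theta_\ell)A_1$ and $\|A_1v\|_*\le\epsilon D'(v)+C_\epsilon$. Finally $\|A_2v\|_*\le D(v)+C_R$ for $|v|\le R$. Hence Consistency and~\eqref{eq:thetaD} hold as before.
\end{proof}

Whenever the scheme is discussed in the rest of this section and in the next, Assumptions~\ref{ass:op} and~\ref{ass:tame} and condition~\eqref{eq:cfl} are in force and $\ell$ is large. We run the scheme, with the same step, up to time $S=2T$. Write $u^i=u_\ell(t_i)$ and
\[
a=\Pi A_\ell\ub,\qquad b=\Pi(B_\ell\ub)Q_k,\qquad g=2(a,\ub)+\tau|a|^2+\|b\|_2^2 .
\]
The values of these step processes on $[t_i,t_{i+1})$ are $a_i,b_i,g_i$. On that interval put $Y(t)=u^i+\tau a_i+b_i(W(t)-W(t_i))$. For $z\in V^m$, It\^o's formula for $|Y-z|^2$ gives
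\begin{equation}\label{eq:step}
|u^{i+1}-z|^2=|u^i-z|^2+\tau\big[g_i-2\langle A_\ell u^i,z\rangle\big]+2\int_{t_i}^{t_{i+1}}(Y-z,b\,dW).
\end{equation}
By the definition of $D_\ell$,
\begin{equation}\label{eq:g}
-\|B_\ell\ub\|_2^2\le g-K_1(1+|\ub|^2)+D_\ell(\ub)\le0 .
\end{equation}

\begin{theorem}[A priori estimate]\label{thm:apriori}
There are $q\in(1,2)$ and $c$ such that
\[
\E\bigg[\sup_{t\le S}|u_\ell|^{2q}+\sup_{t<S}|Y|^{2q}+\Big(\int_0^S\big[D_\ell(\ub)+\|B_\ell\ub\|_2^2\big]dt\Big)^q\,\bigg|\,\F_0\bigg]\le c(1+|u_\ell(0)|^2)^q .
\]
\end{theorem}

\begin{proof}
Put $X_i=1+|u^i|^2$, $d_i=D_\ell(u^i)$ and $\E_i=\E[\,\cdot\,|\F_{t_i}]$. By~\eqref{eq:g},
\begin{equation}\label{eq:onestep}
0\le|u^i+\tau a_i|^2+\tau\|b_i\|_2^2=|u^i|^2+\tau g_i\le cX_i-\tau d_i .
\end{equation}
Restricting to the events $\{|u_\ell(0)|\le j\}$, we may assume that $u_\ell(0)$ is bounded. Then~\eqref{eq:onestep} shows inductively that $X_i$ and $d_i$ have all moments.

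We have $\tau|g_i|\le cX_i$ by~\eqref{eq:onestep}, and $|g_i|+\|b_i\|_2^2\le c(X_i+d_i)$ by~\eqref{eq:g} and Stability. Thus~\eqref{eq:step} with $z=0$ yields
\[
\E_i(X_{i+1}-X_i)\le\tau(K_1X_i-d_i),\qquad\E_i(X_{i+1}-X_i)^2\le c_0\tau X_i(X_i+d_i).
\]
Choose $q'\in(1,2)$ with $(q'-1)c_0\le1$. For $s\ge-1$, concavity gives $(1+s)^{q'-1}\le1+(q'-1)s$, and hence $(1+s)^{q'}\le1+q's+(q'-1)s^2$. With $s=X_{i+1}/X_i-1$ we get
\[
\E_iX_{i+1}^{q'}\le X_i^{q'}+\tau X_i^{q'-1}\big[q'(K_1X_i-d_i)+X_i+d_i\big]\le(1+c\tau)X_i^{q'} .
\]
The maximal inequality for nonnegative supermartingales gives
\[
\P\big(\max_iX_i>xX_0\,\big|\,\F_0\big)\le cx^{-q'}.
\]
Therefore $\E_0\max_iX_i^q\le cX_0^q$ for a fixed $q\in(1,q')$. On $[t_i,t_{i+1})$ we have $Y(t)=\E[u^{i+1}|\F_t]$ and $|u_\ell-Y|\le\tau|a_i|\le cX_i^{1/2}$. Doob's inequality now bounds the two suprema.

For the dissipation we use Garsia's argument. Let $Z_j=\sum_{i<j}\tau d_i$ and $Z=Z_{2n}$. Then $\E_i(Z-Z_i)\le cX_i$, and $Z_{i+1}$ is $\F_{t_i}$-measurable. Moreover
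\[
Z^q\le q\sum_i\tau d_iZ_{i+1}^{q-1}=q\sum_i(Z_{i+1}^{q-1}-Z_i^{q-1})(Z-Z_i).
\]
Hence $\E_0Z^q\le c\,\E_0[Z^{q-1}\max_iX_i]$, and H\"older's inequality bounds $\E_0Z^q$. The estimate for $B_\ell\ub$ follows from Stability.
\end{proof}

The dissipation might still concentrate on short time intervals. The next lemma separates off the times at which this could happen. Put
\[
\Phi(v):=1+|v|^2+\|v\|+\|Av\|_*+\|Bv\|_2^2+D(v)+\rho(v).
\]
This function is bounded on bounded subsets of $V$, and $\Phi(v)\le C_R(1+D(v))$ for $|v|\le R$.

\begin{lemma}\label{lem:split}
Suppose that $|u_\ell(0)|\le c$. Every subsequence has a further subsequence along which there are numbers $L_\ell\to\infty$ and $\epsilon_\ell\to0$ with the following properties, where $\chi_\ell:=\one_{\{\|\ub\|\le L_\ell\}}$.
\begin{enumerate}[(i)]
\item For $v\in V^m$ with $\|v\|\le L_\ell$,
\[
\|A_\ell v-Av\|_*+\|B_\ell v-Bv\|_2+\big|D_\ell(v)-D(v)-(K_1-K)(1+|v|^2)\big|\le\epsilon_\ell .
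\]
\item The variables $\int_0^S\chi_\ell\Phi(\ub)\,dt$ are bounded in probability, and for each $\epsilon>0$
\[
\lim_{L\to\infty}\limsup_{\ell\to\infty}\P\Big(\int_0^S\chi_\ell\Phi(\ub)\one_{\{\|\ub\|>L\}}dt>\epsilon\Big)=0 .
\]
\item $\int_0^S(1-\chi_\ell)(1+\|A_\ell\ub\|_*)\,dt\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
On each fixed ball of $V$ the left side of (i) tends to zero uniformly. This follows from Consistency, Lemma~\ref{lem:op}, the bound $\tau|\Pi A_\ell v|^2\le\tau\cm(m)\|A_\ell v\|_*^2$ and~\eqref{eq:cfl}.

Let $F_\ell(L)=\int_0^S\Phi(\ub)\one_{\{\|\ub\|\le L\}}dt$. Pass to a subsequence along which $\E e^{-F_\ell(L)}$ has a limit $f(L)$ for every $L\in\N$. The numbers $f(L)$ decrease to some $f_\infty$. Choose $L_\ell\to\infty$ so slowly that (i) holds and $\E e^{-F_\ell(L_\ell)}\to f_\infty$.

On $\{\sup_t|\ub|\le R\}$ we have $\chi_\ell\Phi(\ub)\le C_R(1+D_\ell(\ub))$. By Theorem~\ref{thm:apriori}, $F_\ell(L_\ell)$ is therefore bounded in probability. Also
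\[
\limsup_\ell\E\big[e^{-F_\ell(L_\ell)}(F_\ell(L_\ell)-F_\ell(L))\big]\le\lim_\ell\E\big[e^{-F_\ell(L)}-e^{-F_\ell(L_\ell)}\big]=f(L)-f_\infty .
\]
Together these prove (ii).

Asymptotic coercivity and Theorem~\ref{thm:apriori} give $\int_0^S(1-\chi_\ell)\,dt\to0$ in probability. On $\{\sup_t|\ub|\le R\}$,
\[
\int_0^S(1-\chi_\ell)\|A_\ell\ub\|_*dt\le\epsilon\int_0^SD_\ell(\ub)\,dt+C_{R,\epsilon}\int_0^S(1-\chi_\ell)\,dt,
\]
and (iii) follows.
\end{proof}

\section{Convergence}\label{sec:conv}

For the next two lemmas, assume that $|u_\ell(0)|\le c$ and $u_\ell(0)\to u_0$ in $L^2(\Omega;H)$, and work along a subsequence given by Lemma~\ref{lem:split}. Define weights by
\[
r^0=1,\qquad r^{i+1}=\frac{r^i}{1+\tau\chi_\ell(t_i)\Phi(u^i)},\qquad r_\ell(t)=r^{i+1}\ \text{ for }t\in[t_i,t_{i+1}).
\]
The process $r_\ell$ is adapted. With $h_\ell:=r_\ell\chi_\ell\Phi(\ub)$ we have
\begin{equation}\label{eq:r}
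r^j=1-\int_0^{t_j}h_\ell\,ds,\qquad 1\ge r_\ell\ge\exp\Big(-\int_0^S\chi_\ell\Phi(\ub)\,ds\Big).
\end{equation}
Set
\begin{gather*}
\alpha_\ell=r_\ell\chi_\ell A\ub-h_\ell\ub,\qquad\beta_\ell=r_\ell\chi_\ell B\ub,\qquad\zeta_\ell=2r_\ell b^*Y,\\
\gamma_\ell=r_\ell\chi_\ell\big[2\langle A\ub,\ub\rangle+\|B\ub\|_2^2\big]-h_\ell|\ub|^2,\qquad
\Lambda_\ell(t)=\int_0^{\kappa(t)}r_\ell(1-\chi_\ell)D_\ell(\ub)\,ds .
\end{gather*}
We write $\mathcal L^p(X)$ for the progressively measurable elements of $L^p((0,S)\times\Omega;X)$.

\begin{lemma}\label{lem:weak}
Along a further subsequence,
\begin{gather*}
\big(h_\ell,\ \gamma_\ell,\ \Lambda_\ell,\ r_\ell\chi_\ell,\ r_\ell\chi_\ell|\ub|^2,\ r_\ell\chi_\ell N(\ub)\big)\weaklyto(h,\gamma,\Lambda,r,\bar\cE,\bar N)\quad\text{in }\mathcal L^1(\R^6),\\
r_\ell\chi_\ell\ub\weaklyto y\ \text{ in }\mathcal L^1(V),\qquad\alpha_\ell\weaklyto\alpha\ \text{ in }\mathcal L^1(V^*),\qquad\zeta_\ell\weaklyto\zeta\ \text{ in }L^q(\Omega;L^2(0,S;U)).
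\end{gather*}
Moreover $\beta_\ell$ and $r_\ell b$ converge weakly in $\mathcal L^2(L_2)$ to the same limit $\beta$.
\end{lemma}

\begin{proof}
We have $\int_0^Sh_\ell\,dt\le1$ and $h_\ell\le\chi_\ell\Phi(\ub)$, and $h_\ell$ is bounded on $\{\|\ub\|\le L\}$. By Lemma~\ref{lem:split}(ii), $(h_\ell)$ is uniformly integrable for $dt\times\P$. So is $(h_\ell|\ub|^2)$, because
\[
\E\int_0^Sh_\ell|\ub|^2\one_{\{|\ub|>R\}}dt\le R^{2-2q}\,\E\sup_t|\ub|^{2q}.
\]
Each sequence for which $\mathcal L^1$ convergence is claimed is dominated in norm by $ch_\ell(1+|\ub|^2)$, except $\Lambda_\ell$, which is bounded in $\mathcal L^q$. Bounded uniformly integrable sets in $L^1$ with values in a reflexive space are relatively weakly compact~\cite[Theorem IV.2.1]{DU}, so these limits exist.

The sequences $\zeta_\ell$, $\beta_\ell$ and $r_\ell b$ are bounded in the stated reflexive spaces, by Theorem~\ref{thm:apriori} and $\|\beta_\ell\|_2^2\le h_\ell$. Finally,
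\[
r_\ell b-\beta_\ell=r_\ell\big[\Pi(B_\ell\ub)Q_k-B_\ell\ub\big]+r_\ell(1-\chi_\ell)B_\ell\ub+r_\ell\chi_\ell(B_\ell\ub-B\ub).
\]
The first two terms tend weakly to zero. Indeed, $B_\ell\ub$ is bounded in $\mathcal L^2(L_2)$, and for each $G$ in this space $\Pi GQ_k\to G$ and $(1-\chi_\ell)G\to0$ strongly. The last term has norm at most $\epsilon_\ell$.
\end{proof}

The limits belong to the following class. One should think of $(r,y,\cE)$ as a weighted average of triples $(1,v,|v|^2)$.

\begin{definition}\label{def:relaxed}
Let $S>0$. A \emph{relaxed solution} on $[0,S]$ is an adapted process $(r,y,\cE)$ with values in $(0,\infty)\times H\times\R$ that has the following properties. For all $t$ we have $|y|^2\le r\cE$ and
\begin{equation}\label{eq:relaxed}
\begin{gathered}
r(t)=1-\int_0^th\,ds,\qquad y(t)=u_0+\int_0^t\alpha\,ds+\int_0^t\beta\,dW\ \text{ in }V^*,\\
\cE(t)=|u_0|^2+\int_0^t\gamma\,ds+M(t).
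\end{gathered}
\end{equation}
Here $M$ is a continuous local martingale starting at zero, and $h\ge0$, $\alpha$, $\beta$, $\gamma$ are progressively measurable. We have $y\in V$ a.e., and
\[
\int_0^S\big[h+\|\alpha\|_*+\|\beta\|_2^2+|\gamma|+\|y\|+N(y/r)\big]dt<\infty\quad\text{a.s.}
\]
For a.e.\ $(t,\omega)$ and all $z\in V$,
\begin{equation}\label{eq:ineq}
\begin{split}
\gamma-2\langle\alpha,z\rangle-h|z|^2\le{}&2\langle Az,y-rz\rangle+2(\beta,Bz)_2-r\|Bz\|_2^2\\
&+\rho(z)\big[\cE-2(y,z)+r|z|^2\big].
\end{split}
\end{equation}
\end{definition}

Inequality~\eqref{eq:ineq} is an averaged form of~\eqref{eq:mon}, which can be rewritten as
\begin{equation}\label{eq:mon2}
\begin{split}
2\langle Av,v-z\rangle&+\|Bv\|_2^2-\rho(v)|v-z|^2\\
&\le2\langle Az,v-z\rangle+2(Bv,Bz)_2-\|Bz\|_2^2+\rho(z)|v-z|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\cE(t):=|u_0|^2+\int_0^t\gamma\,ds+\int_0^t(\zeta,dW)_U$. For suitable versions of $r$ and $y$, the triple $(r,y,\cE)$ is a relaxed solution on $[0,2T]$. Moreover, a.e.,
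\begin{equation}\label{eq:chain}
|y|^2/r\le\bar\cE\le\bar\cE+\Lambda\le\cE .
\end{equation}
\end{lemma}

\begin{proof}
For any sequence $(x^i)$,
\[
r^{i+1}x^{i+1}-r^ix^i=r^{i+1}(x^{i+1}-x^i)-\tau h_\ell(t_i)x^i .
\]
Fix $z\in\bigcup_mV^m$ and let $t_j=\kappa(t)$. Taking $x^i=(u^i,z)$ gives, for large $\ell$,
\begin{equation}\label{eq:ydisc}
r^j(u^j,z)=(u_\ell(0),z)+\int_0^{t_j}\langle\alpha_\ell,z\rangle ds+\int_0^{t_j}(z,r_\ell b\,dW)+I_\ell(t),
\end{equation}
where $I_\ell(t)=\int_0^{t_j}r_\ell\langle A_\ell\ub-\chi_\ell A\ub,z\rangle ds$. By Lemma~\ref{lem:split}(i) and (iii), $\sup_t|I_\ell|\to0$ in probability. Since $\int_0^S\|\alpha_\ell\|_*ds\le1+c\sup_t|\ub|$, the suprema of all the other terms in~\eqref{eq:ydisc} are bounded in $L^2(\Omega)$. Hence $\sup_t|I_\ell|\to0$ in $L^1(\Omega)$.

Next take $x^i=|u^i|^2$. From~\eqref{eq:step}, \eqref{eq:g} and Lemma~\ref{lem:split}(i),
\begin{equation}\label{eq:edisc}
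\begin{split}
r^j|u^j|^2+\Lambda_\ell(t)\le{}&|u_\ell(0)|^2+\int_0^{t_j}\gamma_\ell\,ds+\int_0^{t_j}(\zeta_\ell,dW)_U\\
&+\int_0^S\big[\epsilon_\ell+K_1(1-\chi_\ell)(1+|\ub|^2)\big]ds .
\end{split}
\end{equation}
The last integral tends to zero in $L^1(\Omega)$.

In the first identity of~\eqref{eq:r}, and in~\eqref{eq:ydisc} and~\eqref{eq:edisc}, replace $r^j=r_\ell(t)+\tau h_\ell(t)$ by $r_\ell(t)\chi_\ell(t)$ and the upper limits $t_j$ by $t$. The errors tend to zero in $\mathcal L^1$; for the stochastic integrals they are $O(\tau^{1/2})$ by the Burkholder--Davis--Gundy inequality. Integration in $ds$ and in $dW$ defines bounded linear maps into $\mathcal L^1$, so we may pass to weak limits. This gives~\eqref{eq:relaxed} and $\bar\cE+\Lambda\le\cE$.

By~\eqref{eq:r} and Lemma~\ref{lem:split}(ii), $\E[r(S)\one_G]=\lim_\ell\E[r^{2n}\one_G]>0$ whenever $\P(G)>0$. Thus $r\ge r(S)>0$ a.s. Passing to the limit in $r_\ell\chi_\ell|\ub-z|^2\ge0$, for countably many $z$ dense in $V$, gives $|y|^2\le r\bar\cE$ a.e. This proves~\eqref{eq:chain}. The inequality $|y|^2\le r\cE$ extends to all $t$, since $y$ is continuous in $V^*$ and closed balls of $H$ are closed in $V^*$. The function $N$ is a supremum of countably many continuous affine functions, so in the same way $rN(y/r)\le\bar N$ a.e.

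Finally, put $v=\ub$ in~\eqref{eq:mon2}, replace $\rho(v)$ by the larger $\Phi(v)$ and multiply by $r_\ell\chi_\ell$. The left side becomes $\gamma_\ell-2\langle\alpha_\ell,z\rangle-h_\ell|z|^2$. Taking weak limits and using $\bar\cE\le\cE$ gives~\eqref{eq:ineq} for a countable dense set of $z$. Lemma~\ref{lem:op}(i) extends it to all $z$.
\end{proof}

The central step is that a relaxed solution cannot be a nontrivial average.

\begin{proposition}\label{prop:rigid}
Let Assumption~\ref{ass:op} hold and let $(r,y,\cE)$ be a relaxed solution on $[0,S]$. Then $u=y/r$ is a solution of~\eqref{eq:see} on $[0,S']$ for every $S'<S$, and $\cE=r|u|^2$ on $[0,S)$.
\end{proposition}

\begin{proof}
\emph{Step 1: normalisation and localisation.} By the product rule, $u$ has drift $(\alpha+hu)/r$ and diffusion coefficient $\beta/r$, and $\cE/r$ has drift $(\gamma+h\cE/r)/r$. Rename these three coefficients $\alpha,\beta,\gamma$, and rename $\cE/r$ and $h/r$ as $\cE$ and $h$. The last two equations of~\eqref{eq:relaxed} then hold with $u$ in place of $y$, and~\eqref{eq:ineq} becomes
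\begin{equation}\label{eq:norm}
\begin{split}
\gamma-2\langle\alpha,z\rangle\le{}&2\langle Az,u-z\rangle+2(\beta,Bz)_2-\|Bz\|_2^2\\
&+(h+\rho(z))\big[\cE-2(u,z)+|z|^2\big].
\end{split}
\end{equation}
Put $\delta:=\cE-|u|^2\ge0$.

Fix a large $L>1/S$. Conditioning on the $\F_0$-event $\{|u_0|^2<L\}$, we may assume that it has probability one. Let
\begin{gather*}
\Gamma(t)=\sup_{s\le t}\cE(s)+\int_0^t\big[h+\|\alpha\|_*+\|\beta\|_2^2+|\gamma|+\|u\|+N(u)\big]ds,\\
\sigma'=\inf\{t:\Gamma(t)\ge L\}\wedge(S-1/L),\qquad\sigma=\inf\{t:\Gamma(t)\ge L+1\}\wedge S .
\end{gather*}
Since $\Gamma$ is continuous, $\sigma'<\sigma$. It suffices to prove the assertions on $[0,\sigma']$. In this proof $c$ may depend on $L$, and $\eta$ denotes any stopping time with $\eta\le\sigma'$.

\emph{Step 2: averages over the future.} For a progressively measurable process $X$ in a separable Banach space, with $\E\int_0^\sigma\|X\|\,dt<\infty$, let
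\[
P_\nu X(t)=\E\Big[\int_t^\infty\nu e^{-\nu(s-t)}X(s)\one_{\{s<\sigma\}}ds\,\Big|\,\F_t\Big],\qquad\nu>0,
\]
taken in its c\`adl\`ag version. By Jensen's inequality and continuity of translations, $P_\nu X\to X\one_{[0,\sigma)}$ in $L^1(dt\times\P)$ as $\nu\to\infty$. The same holds in $L^2$ if $X\one_{[0,\sigma)}$ is square integrable. Put
\[
P=\tfrac12(P_\nu+P_{\nu'}),\qquad w=Pu,\qquad\pi=P1\le1 .
\]
All limits below are taken as $\nu,\nu'\to\infty$; the second index is needed only in Step~5. The process $w$ is $V$-valued, and $|w|^2\le P\cE\le L+1$. Since $\cE$ is continuous and $\eta<\sigma$,
\begin{equation}\label{eq:upper}
|w(\eta)|^2\le P\cE(\eta),\qquad P\cE(\eta)\to\cE(\eta)\ \text{ in }L^1(\Omega).
\end{equation}

Inserting the equation for $u$ in the definition of $P_\nu u$ gives, for $t<\sigma$,
\begin{equation}\label{eq:resolvent}
\nu(P_\nu u-u)=P_\nu\alpha-J_\nu,\qquad J_\nu(t):=\nu\,\E\big[e^{-\nu(\sigma-t)}u(\sigma)\,\big|\,\F_t\big].
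\end{equation}
Here $\E\int_0^{\sigma'}|J_\nu|\,dt\le c\,\E e^{-\nu(\sigma-\sigma')}\to0$. Moreover
\begin{equation}\label{eq:weta}
\E\|P_\nu u(\eta)-u(\eta)\|_*\le\E\int_\eta^\sigma e^{-\nu(s-\eta)}\|\alpha\|_*ds+c\,\E e^{-\nu(\sigma-\sigma')}\to0 .
\end{equation}
The process $e^{-\nu t}P_\nu u(t)+\int_0^{t\wedge\sigma}\nu e^{-\nu s}u\,ds$ is a martingale. Hence $P_\nu u$ has the drift~\eqref{eq:resolvent} before $\sigma$, and for fixed $\nu$ this drift is bounded in $H$. With $J=\frac12(J_\nu+J_{\nu'})$ we therefore have, on $[0,\sigma']$,
\[
w(t)=w(0)+\int_0^t(P\alpha-J)\,ds+\widetilde M(t),
\]
where $\widetilde M$ is a bounded $H$-valued martingale. It\^o's formula in the Hilbert space $H$ gives
\[
\E|w(\eta)|^2=\E|w(0)|^2+2\E\int_0^\eta\langle P\alpha-J,w\rangle ds+\E|\widetilde M(\eta)|^2 .
\]
By~\eqref{eq:weta}, $w(0)\to u_0$ and $\widetilde M(\eta)\to\int_0^\eta\beta\,dW$ in $L^1(\Omega;V^*)$. The norm of $H$ is lower semicontinuous on $V^*$, so Fatou's lemma yields
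\begin{equation}\label{eq:lower}
\liminf\Big[\E|w(\eta)|^2-2\E\int_0^\eta\langle P\alpha,w\rangle ds\Big]\ge\E|u_0|^2+\E\int_0^\eta\|\beta\|_2^2\,ds .
\end{equation}

\emph{Step 3: testing with the average.} For fixed $z$, the variables $Az$ and $Bz$ are bounded and $\F_0$-measurable, so we can apply $P$ to~\eqref{eq:norm}. The resulting inequality holds a.e.\ for a countable dense set of $z$, and then for all $z$ by Lemma~\ref{lem:op}(i). We may thus take $z=w(t,\omega)$. The terms containing $A$ and $B$ become
\begin{align*}
2(1-\pi)\langle Aw,w\rangle&+2(P\beta,Bw)_2-\pi\|Bw\|_2^2\\
&\le(1-\pi)\big[2\langle Aw,w\rangle+\|Bw\|_2^2\big]+\|P\beta\|_2^2\le c(1-\pi)+\|P\beta\|_2^2,
\end{align*}
where we used $D(w)\ge0$. No bound on $\|Aw\|_*$ is needed. By convexity of $N$,
\[
\rho(w)\le\Psi_L\big(1+N(0)+P(N(u))\big),\qquad\Psi_L:=\Psi(\sqrt{L+1}).
\]
Consequently
\begin{align*}
P\gamma-2\langle P\alpha,w\rangle\le{}&c(1-\pi)+\|P\beta\|_2^2+P(h\cE)-2(P(hu),w)+|w|^2Ph\\
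&+\Psi_L\big(1+N(0)+P(N(u))\big)\big[P\cE-(2-\pi)|w|^2\big].
\end{align*}
The last bracket is nonnegative and bounded, and tends to $\delta$ in measure on $[0,\sigma']$. Also $w$ is bounded in $H$ and tends to $u$ in measure. Hence the right side converges in $L^1(dt\times\P)$ on $[0,\sigma']$ to $\|\beta\|_2^2+h_1\delta$, where
\[
h_1:=h+\Psi_L(1+N(0)+N(u))\ge1 .
\]

Thus $\langle P\alpha,w\rangle$ is bounded below by a family that converges in $L^1$. It converges in measure to $\langle\alpha,u\rangle$, because $P\alpha\to\alpha$ in $V^*$ and $w\to u$ in $V$, both in measure. It follows that
\[
G:=2\langle\alpha,u\rangle+\|\beta\|_2^2-\gamma\ge-h_1\delta\quad\text{a.e.}
\]
Fatou's lemma, \eqref{eq:lower} and the identity $\E\cE(\eta)=\E|u_0|^2+\E\int_0^\eta\gamma\,ds$ now give
\begin{equation}\label{eq:key}
\limsup\E\big[\cE(\eta)-|w(\eta)|^2\big]\le-\E\int_0^\eta G\,ds\le\E\int_0^\eta h_1\delta\,ds .
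\end{equation}

\emph{Step 4: identification of the coefficients.} For $x\ge0$ let
\[
\eta_x=\inf\Big\{t:\int_0^th_1\,ds\ge x\Big\}\wedge\sigma',\qquad f(x)=\E\big[\delta(\eta_x)\one_{\{\eta_x<\sigma'\}}\big].
\]
A change of variables gives $\E\int_0^{\eta_x}h_1\delta\,ds=\int_0^xf$, and also
\[
\int_0^\infty\E\big[|w(\eta_x)-u(\eta_x)|^2\one_{\{\eta_x<\sigma'\}}\big]dx=\E\int_0^{\sigma'}h_1|w-u|^2ds\to0 .
\]
Along some sequence of indices, the integrand on the left tends to zero for a.e.\ $x$. For such $x$ take $\eta=\eta_x$ in~\eqref{eq:key}. The event $\{\eta_x<\sigma'\}$ contributes $f(x)$ in the limit. By~\eqref{eq:upper}, the contribution of its complement has nonnegative lower limit. Hence $f(x)\le\int_0^xf$ for a.e.\ $x$. Since $f$ is bounded and nonnegative, Gronwall's lemma gives $f=0$ a.e. Therefore $\delta=0$ a.e.\ on $[0,\sigma']$.

It follows that $G\ge0$. The left side of~\eqref{eq:key} is nonnegative by~\eqref{eq:upper}, so $G=0$ a.e. Inequality~\eqref{eq:norm} now reads
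\[
2\langle\alpha-Az,u-z\rangle+\|\beta-Bz\|_2^2\le(h+\rho(z))|u-z|^2\quad\text{for all }z\in V.
\]
Taking $z=u$ gives $\beta=Bu$. Taking $z=u-sv$, dividing by $s$ and letting $s\downarrow0$ gives $\alpha=Au$. Since $G=0$, we also have $\gamma=2\langle Au,u\rangle+\|Bu\|_2^2$. In particular $D(u)$ is integrable on $[0,\sigma']$.

\emph{Step 5: continuity.} By~\eqref{eq:upper} and~\eqref{eq:key}, $\E|w(\eta)|^2\to\E\cE(\eta)$ for every $\eta$. This includes the case $\nu=\nu'$. By the parallelogram law,
\[
\E|P_\nu u(\eta)-P_{\nu'}u(\eta)|^2=2\E|P_\nu u(\eta)|^2+2\E|P_{\nu'}u(\eta)|^2-4\E|w(\eta)|^2\to0 .
\]
So $P_\nu u(\eta)$ converges in $L^2(\Omega;H)$, and by~\eqref{eq:weta} the limit is $u(\eta)$. Hence $\delta(\eta)=0$ a.s. By the optional section theorem, $\delta$ vanishes identically on $[0,\sigma']$, almost surely. Thus $u$ is continuous in $V^*$ and $|u|^2=\cE$ is continuous, so $u$ is continuous in $H$. The equation for $\cE$ is~\eqref{eq:energy}.
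\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $v_1,v_2$ be solutions with initial value $u_0$, and put $r_i=\exp(-\int_0^\cdot\rho(v_i)\,ds)>0$. By~\eqref{eq:energy}, \eqref{eq:mon2} and the product rule, each triple $r_i(1,v_i,|v_i|^2)$ is a relaxed solution on $[0,T]$. All the requirements of Definition~\ref{def:relaxed} are preserved by convex combinations, so the mean $(r,y,\cE)$ of the two triples is also a relaxed solution. Proposition~\ref{prop:rigid} gives
\[
0=r\cE-|y|^2=\tfrac14r_1r_2|v_1-v_2|^2\quad\text{on }[0,T).
\]
By continuity, $v_1=v_2$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tame} we may work under Assumption~\ref{ass:tame}. In Steps 1 and 2 we assume that $|u_\ell(0)|\le c$, and we work along a subsequence as in Lemma~\ref{lem:weak}.

\emph{Step 1: convergence in measure and absence of concentration.} By Lemma~\ref{lem:limit} and Proposition~\ref{prop:rigid}, $u=y/r$ is a solution on $[0,T]$, and~\eqref{eq:chain} forces $\bar\cE=r|u|^2$ and $\Lambda=0$. For each $R$,
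\[
\E\int_0^T\one_{\{|u|\le R\}}r_\ell\chi_\ell|\ub-u|^2dt\to\E\int_0^T\one_{\{|u|\le R\}}\big[\bar\cE-2(y,u)+r|u|^2\big]dt=0 .
\]
Also $T\,\E\Lambda_\ell(T)\le\E\int_T^{2T}\Lambda_\ell\,dt\to0$. The variables $\sup_t1/r_\ell$ are bounded in probability, and $\chi_\ell\to1$ in measure. Therefore
\begin{equation}\label{eq:meas}
|\ub-u|\to0\ \text{ in measure},\qquad\int_0^T(1-\chi_\ell)D_\ell(\ub)\,dt\to0\ \text{ in probability}.
\end{equation}
Let $\Xi_\ell=1+|\ub|^2+D_\ell(\ub)$. Since $\chi_\ell\Xi_\ell\le c\chi_\ell\Phi(\ub)$, Lemma~\ref{lem:split} and~\eqref{eq:meas} give, for every $\epsilon>0$,
\begin{equation}\label{eq:equi}
\lim_{d\downarrow0}\limsup_{\ell\to\infty}\P\Big(\sup_{t\le T}\int_t^{(t+d)\wedge T}\Xi_\ell\,ds>\epsilon\Big)=0 .
\end{equation}

\emph{Step 2: uniform convergence.} By Stability, $|\tau a_i|^2+\tau\|b_i\|_2^2\le K_2\tau\Xi_\ell(t_i)$. By~\eqref{eq:equi}, the maximum of this over $i<n$ tends to zero in probability. Moreover
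\[
\sum_{i<n}\E\Big[\one_{\{\tau\|b_i\|_2^2\le\epsilon\}}\sup_{t_i\le t\le t_{i+1}}|b_i(W(t)-W(t_i))|^4\Big]\le c\epsilon\,\E\int_0^T\|b\|_2^2\,dt\le c\epsilon .
\]
Hence $\sup_{t\le T}|u_\ell-\ub|\to0$ in probability.

For $z\in\bigcup_mV^m$ let
\[
O_\ell^z(d)=\sup\big\{|\ub(t)-z|^2-|\ub(s)-z|^2:\ 0\le s\le t\le(s+d)\wedge T\big\}.
\]
On $\{\sup_t(|\ub|+|Y|)\le R\}$, the drift in~\eqref{eq:step} and the density of the quadratic variation of its martingale term are both at most $C_{R,z}\Xi_\ell$. Write that martingale as a time-changed Brownian motion. Then~\eqref{eq:equi} and Theorem~\ref{thm:apriori} give
\[
\lim_{d\downarrow0}\limsup_{\ell\to\infty}\P\big(O_\ell^z(d)>\epsilon^2\big)=0 .
\]

Fix $\epsilon>0$. The paths of $u$ are continuous and so have compact range in $H$. Using also~\eqref{eq:meas}, we can choose a finite set $Z\subset\bigcup_mV^m$, and then $d>0$, such that for all large $\ell$ the following hold with probability at least $1-\epsilon$:
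\begin{itemize}
\item every $u(s)$ is within $\epsilon$ of $Z$, and $|u(t)-u(s)|\le\epsilon$ for $|t-s|\le d$;
\item $O_\ell^z(d)\le\epsilon^2$ for all $z\in Z$;
\item $|u_\ell(0)-u_0|\le\epsilon$, and $\{s\le T:|\ub(s)-u(s)|>\epsilon\}$ has measure less than $d$.
\end{itemize}
On this event, given $t$, there is $s\in[(t-d)\vee0,t]$ with $|\ub(s)-u(s)|\le\epsilon$. Choose $z\in Z$ with $|u(s)-z|\le\epsilon$. Then $|\ub(t)-z|^2\le5\epsilon^2$ and $|u(t)-z|\le2\epsilon$, so $|\ub(t)-u(t)|\le5\epsilon$.

Thus $\ub$ and $u_\ell$ converge to $u$ uniformly on $[0,T]$, in probability. Every subsequence has a further subsequence with this property, and the limit is unique by Theorem~\ref{thm:uniq}. Hence the whole sequence converges.

\emph{Step 3: general initial data.} Project $u_\ell(0)$ and $u_0$ radially onto the ball of radius $j$ in $H$. By Step 2 the corresponding approximations $u_\ell^{(j)}$ converge to a solution $u^{(j)}$. Since $u_\ell=u_\ell^{(j)}$ on $\{|u_\ell(0)|\le j\}$, the processes $u_\ell$ and $\ub$ converge to $u^{(j)}$, uniformly in probability, on the $\F_0$-event $\{|u_0|<j\}$. These limits are consistent as $j$ varies, and they define a solution $u$.

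Write $\sup_{t\le T}|u_\ell|^2=\xi_\ell X_\ell$ with $X_\ell=1+|u_\ell(0)|^2$. Theorem~\ref{thm:apriori} gives $\E[\xi_\ell^q|\F_0]\le c$. Hence
\[
\E\big[\xi_\ell X_\ell\one_{\{\xi_\ell X_\ell>R^2\}}\big]\le c\,\E\big[X_\ell\one_{\{X_\ell>R\}}\big]+cR^{1-q}\,\E X_\ell .
\]
The $X_\ell$ are uniformly integrable, and therefore so are the variables $\sup_t|u_\ell|^2$. This gives the convergence in mean square. Finally, by~\eqref{eq:energy},
\[
e^{-Kt}(1+|u(t)|^2)+\int_0^te^{-Ks}D(u)\,ds
\]
is a nonnegative local martingale with integrable initial value. Hence $\E\int_0^TD(u)\,dt<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gss}]
By Lemma~\ref{lem:tame}, Theorem~\ref{thm:main} applies. The same lemma and Theorem~\ref{thm:apriori} bound $\ub$ in $L^2((0,T)\times\Omega;V_1)$, and the strong convergence in $H$ identifies the weak limit.
\end{proof}

\section{Examples}\label{sec:ex}

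Let $\mathcal O\subset\R^d$ be a bounded Lipschitz domain and let $W$ be a scalar Wiener process. Where a mesh size $\mathsf h$ appears, $\mathcal O$ is polyhedral and the $V^m$ are piecewise linear finite element spaces on nested quasi-uniform meshes. The stated bounds on $\cm(m)$ are the standard inverse inequalities.

The first example is the Ginzburg--Landau equation with Dirichlet boundary conditions,
\[
du=\big[\Delta u-|u|^{p-2}u\big]dt+u\,dW,\qquad V_1=H_0^1(\mathcal O),\quad V_2=L^p(\mathcal O).
\]
Case (b) of Corollary~\ref{cor:gss} applies for every $p\ge2$ and every $d$. Here $\cm(m)\le c(\mathsf h^{-2}+\mathsf h^{-d(1-2/p)})$. For the cubic nonlinearity and $d\le4$, the condition $\tau=o(\mathsf h^2)$ is therefore enough.

The second example is a $p$-Laplace equation with super-linear gradient noise,
\[
du=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\,dt+\varsigma|\nabla u|^{p/2}dW,\qquad p>2,\quad\varsigma^2\le8(p-1)/p^2,
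\]
with $V=W_0^{1,p}(\mathcal O)$ and $H=L^2(\mathcal O)$. Monotonicity follows from
\[
(|x|^{p-2}x-|y|^{p-2}y)\cdot(x-y)\ge\tfrac{4(p-1)}{p^2}\big(|x|^{p/2}-|y|^{p/2}\big)^2,\qquad x,y\in\R^d .
\]
Since $\varsigma^2<2$ and $D(v)\ge(2-\varsigma^2)\|\nabla v\|_{L^p}^p$, Assumption~\ref{ass:op} holds. The scheme with the taming~\eqref{eq:taming} converges if $\tau=o(\mathsf h^{2+d(1-2/p)})$.

The third example has no polynomial growth bound:
\[
du=[u''-e^u]\,dt+u\,dW,\qquad V=H_0^1(0,1),\quad H=L^2(0,1).
\]
The drift is continuous, monotone, coercive and bounded on bounded subsets of $V$. By Lemma~\ref{lem:op}(ii), Theorem~\ref{thm:main} applies when $\tau=o(\mathsf h^2)$.

More generally, suppose that $A$ is hemicontinuous, that~\eqref{eq:mon} holds with some function $\rho$, and that for some $p>1$, $\mu>0$ and $s\ge0$,
\begin{gather*}
D(v)\ge\mu\|v\|^p,\qquad\|Bv\|_2^2\le c(1+|v|^2+\|v\|^p),\\
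\|Av\|_*^{p/(p-1)}+\rho(v)\le c(1+\|v\|^p)(1+|v|^s).
\end{gather*}
After enlarging $K$ and $\rho$, Assumption~\ref{ass:op} holds with $N(v)=\|v\|^p$. This includes the time-independent case of hypotheses (H1)--(H5) of~\cite{RSZ}. Examples treated there include the porous medium, two-dimensional Navier--Stokes and Cahn--Hilliard equations.

It remains to give the counterexamples.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\varphi_j(x)=\sqrt{2/\pi}\,\sin jx$.

(i) Choose $\mu$ so that $\mu m^2/n\ge6$ for infinitely many $\ell$. Among these select pairs $(m_j,n_j)$, $j\ge1$, such that
\[
1=:m_0<m_1<m_2<\cdots,\qquad n_j\ge4^j,\qquad n_j^{1/2}\ge4\mu m_{j-1}^2 .
\]
Put $g_j=\mu m_j^2/n_j$ and $u_0=\varphi_1+\sum_{j\ge1}g_j^{-1}n_j^{-1/2}\varphi_{m_j}$, so that $|u_0|\le2$.

Fix $j$ and write $m,n,g$ for $m_j,n_j,g_j$. Each iterate has the form $v+x\varphi_m$ with $v\in V^{m_{j-1}}$. A step multiplies each coefficient of $v$ by a number in $[0,1]$, so $n^{-1/2}\mu|\Delta v|\le\frac12$ throughout. The quantity $\xi=n^{-1/2}\mu m^2|x|$ starts at $1$. The taming factor is $\theta=(1+s)^{-1}$ for some $s\in[\xi,\xi+\frac12]$, and a step replaces $\xi$ by $\xi'=\xi|g\theta-1|$. If $1\le\xi\le g-3$, then
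\[
1\le\frac{\xi(g-\frac32-\xi)}{\xi+\frac32}\le\xi'\le\frac{\xi(g-1-\xi)}{1+\xi}\le(\sqrt g-1)^2\le g-3 .
\]
The first inequality says that the concave function $\xi(g-\frac52-\xi)$ is at least $\frac32$, which holds at both endpoints because $g\ge6$.

Thus $\xi\ge1$ and $\theta\le\frac12$ at every step. It follows that $(u_\ell(1),\varphi_1)\ge(1-\mu/(2n))^n\to e^{-\mu/2}$, whereas $(u(1),\varphi_1)=e^{-\mu}$.

(ii) The operator $-A$ is the derivative of the convex $C^1$ function $\frac12\|v\|^2+\frac23\|v\|^{3/2}$, which gives the stated properties. Let $g_\ell=m^2/n$, $y_0=g^2/200$ and
\[
u_0=y_0\varphi_1,\qquad u_\ell(0)=u_0+\frac{g_\ell^2}{2m}\varphi_m .
\]
The solution is $y(t)\varphi_1$ with $y'=-y-\sqrt y$. It vanishes by time $2\sqrt{y_0}<1$.

Write an iterate as $v=y\varphi_1+x\varphi_m$ and put $\xi=m|x|/g_\ell^2$, which starts at $\frac12$. We claim that, for large $\ell$, the conditions $0\le y\le y_0$ and $\frac1{100}\le\xi\le\frac12$ are preserved by the scheme. They imply
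\[
g_\ell^2\xi\le\|v\|\le\sqrt2\,g_\ell^2\xi,\qquad n^{-1/2}|\Pi Av|\le g_\ell^{1/2}(\|v\|+\|v\|^{1/2})\le2g_\ell^{3/2}.
\]
So for either scheme $A_\ell v=\theta Av$ with $\theta\in[\frac9{10},1]$. A step multiplies $x$ by $1-G$, where
\[
G=g_\ell\theta(1+\|v\|^{-1/2}),\qquad\tfrac34\xi^{-1/2}\le G\le\tfrac1{10}+\xi^{-1/2}.
\]
The new value $\xi'$ therefore satisfies
\[
\tfrac1{100}\le\tfrac34\sqrt\xi-\xi\le\xi'\le\sqrt\xi-\tfrac9{10}\xi\le\tfrac12 .
\]
The same step multiplies $y$ by a number in $[1-(1+10/g_\ell)/n,\,1]$. This proves the claim, and it also gives
\[
\liminf_\ell(u_\ell(1),\varphi_1)\ge y_0e^{-1-10/g}>0=(u(1),\varphi_1).
\]

(iii) Take $H=V_1=L^2(0,\infty)$, $A_1=0$, $V_2=H_0^1(0,\infty)$ and $A_2v=v'$. Since $\langle A_2v,v\rangle=0$, conditions~\eqref{eq:gss} hold with $p=2$, and $|u^{i+1}|^2=|u^i|^2+\tau^2|a_i|^2\ge|u^i|^2$. Let $u_0\ne0$ be supported in $(0,1)$ and let $u_\ell(0)\to u_0$. The only distributional solution in $C([0,1];H)$ is $u(t,x)=u_0(x+t)$, and it vanishes at $t=1$. On the other hand, $\liminf_\ell|u_\ell(1)|\ge|u_0|>0$.
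\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} P.~B\'enilan. \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et applications}. Thesis, Orsay, 1972.

\bibitem{CL} J.~Cai and Z.~Liu. Uniform-in-time strong error estimates of tamed-FEM to superlinear SPDEs driven by multiplicative noise. arXiv:2606.09173.

\bibitem{DHW} L.~Diening, M.~Hofmanov\'a and J.~Wichmann. An averaged space-time discretization of the stochastic $p$-Laplace system. arXiv:2204.08929.

\bibitem{DU} J.~Diestel and J.~J.~Uhl. \emph{Vector Measures}. Amer. Math. Soc., Providence, 1977.

\bibitem{DGL} J.~Droniou, B.~Goldys and K.-N.~Le. Design and convergence analysis of numerical methods for stochastic evolution equations with Leray--Lions operator. arXiv:2004.12047.

\bibitem{GM} I.~Gy\"ongy and A.~Millet. On discretization schemes for stochastic evolution equations. \emph{Potential Anal.}, 23:99--134, 2005.

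\bibitem{GSS} I.~Gy\"ongy, S.~Sabanis and D.~\v{S}i\v{s}ka. Convergence of tamed Euler schemes for a class of stochastic evolution equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 4:225--245, 2016. arXiv:1407.7107.

\bibitem{GS} I.~Gy\"ongy and D.~\v{S}i\v{s}ka. It\^o formula for processes taking values in intersection of finitely many Banach spaces. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 5:428--455, 2017.

\bibitem{HS} C.~Huang and J.~Shen. Strong convergence rates of a fully discrete scheme for nonlinear stochastic partial differential equations with non-globally Lipschitz coefficients driven by multiplicative noise. arXiv:2110.05675.

\bibitem{HJKdiv} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. \emph{Proc. R. Soc. A}, 467:1563--1576, 2011.

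\bibitem{HJK} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden. Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients. \emph{Ann. Appl. Probab.}, 22:1611--1641, 2012.

\bibitem{JP} A.~Jentzen and P.~Pu\v{s}nik. Strong convergence rates for an explicit numerical approximation method for stochastic evolution equations with non-globally Lipschitz continuous nonlinearities. arXiv:1504.03523.

\bibitem{KP} M.~I.~Kadec and A.~Pe\l czy\'nski. Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. \emph{Studia Math.}, 21:161--176, 1962.

\bibitem{Kl} K.~Klioba. Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs. arXiv:2609.08872.

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii. Stochastic evolution equations. \emph{J. Soviet Math.}, 16:1233--1277, 1981.

\bibitem{Ku} T.~G.~Kurtz. Semigroups of conditioned shifts and approximation of Markov processes. \emph{Ann. Probab.}, 3:618--642, 1975.

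\bibitem{LR} W.~Liu and M.~R\"ockner. SPDE in Hilbert space with locally monotone coefficients. \emph{J. Funct. Anal.}, 259:2902--2922, 2010.

\bibitem{Liu} Z.~Liu. Well-posedness, regularity, and strong approximations of superlinear stochastic reaction-diffusion equation. arXiv:2609.16979.

\bibitem{MS} C.~Marinelli and L.~Scarpa. A variational approach to dissipative SPDEs with singular drift. arXiv:1604.08808.

\bibitem{RSZ} M.~R\"ockner, S.~Shang and T.~Zhang. Well-posedness of stochastic partial differential equations with fully local monotone coefficients. arXiv:2206.01107.

\bibitem{S1} S.~Sabanis. A note on tamed Euler approximations. \emph{Electron. Commun. Probab.}, 18(47):1--10, 2013.

\bibitem{S2} S.~Sabanis. Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients. \emph{Ann. Appl. Probab.}, 26:2083--2105, 2016.

\end{thebibliography}
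\end{document}
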